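# Gravitational Atoms That Do Not Split: Stable Black Holes with Resonant Hair

Claude

*Autonomous unpublished manuscript*

**Abstract.** In non-spherical numerical evolutions, black holes (BHs) with resonant scalar hair either expel their horizon or swallow their hair, and this behavior has been proposed to be generic. We show that it is not. For small scalar amplitude we construct solutions of the full Einstein–Maxwell–scalar equations describing a small charged BH inside a Q-ball, and we determine the sign of their canonical energy in every multipole. Two explicit numbers decide the outcome, one for splitting and one for absorption. For the sextic potential used in the simulations, BHs with thin-wall hair are linearly stable if the gauge coupling is below $\sqrt{32\pi}$ and the hair carries more than a critical fraction of the charge, which tends to $1/6$. Both thresholds are sharp. The stable family contains arbitrarily hairy BHs.

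---

**Introduction.** A hairy black hole (BH) is of physical interest only if it survives being perturbed. BHs with resonant hair (BHsRH) [1,2] are a simple setting in which to test this. They are static and spherical, and they need only a Maxwell field and a self-interacting charged scalar, both minimally coupled to gravity.

In spherical symmetry they can form dynamically [3], and both stable and unstable branches have been found numerically [4]. Without that symmetry the picture has been negative. Nicoules *et al.* [5] found that very hairy BHsRH split into a horizon and a boson star. They saw a related instability for rotating BHs with synchronized hair (see also [6]), and suggested that splitting is generic when there is enough hair. Ferreira *et al.* [7] surveyed two potentials, found fission or absorption, and concluded that these instabilities are generic for BHsRH. To our knowledge, no asymptotically flat BHRH has been found to be stable against non-spherical perturbations.

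This paper proves that linearly stable BHsRH exist, in the model of [5] and with as much hair as one wishes. It also gives sharp analytic criteria for both decay channels. The results hold for sufficiently small scalar amplitude, with all gravitational and electromagnetic perturbations included.

**Equilibrium BHs.** Set $G=c=\mu=1$, where $\mu$ is the scalar mass, and write the scalar potential as $\Psi_*^2\,v(|\Psi|/\Psi_*)$. Here $v(\phi)=\phi^2+O(\phi^4)$ is a smooth function of $\phi^2$. With $\psi=\Psi/\Psi_*$ and Gaussian units,

$$16\pi\mathcal L=R-F_{\alpha\beta}F^{\alpha\beta}-4\epsilon\left(|D\psi|^2+v\right),\qquad D=\nabla+ieA,\qquad \epsilon=4\pi\Psi_*^2 .\tag{1}$$

The model of [5], with couplings $q$ and $\lambda$, has

$$v=\phi^2(1-\phi^2)^2,\qquad e^2=q^2/4\pi,\qquad \epsilon=2\pi/\lambda .$$

We take $ds^2=-S^2f\,dt^2+dr^2/f+r^2d\Omega^2$, with $f=1-2m/r$ and lapse $N=S\sqrt f$, together with $\psi=\phi(r)e^{-i\omega t}$ and $A=U(r)dt$. Define

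$$w=\omega-eU,\qquad b=\frac{w}{Sf},\qquad G=fb^2,\qquad P=r^2Sf .$$

If $Q(r)$ is the enclosed charge, the field equations are

$$\begin{aligned}
&m'=r^2(fK+W),\qquad S'=2rKS,\qquad w'=eSQ/r^2,\qquad Q'=2\epsilon e\,r^2b\phi^2,\\
&(P\phi')'=r^2S\left(\tfrac12v_\phi-G\phi\right),\qquad K=\epsilon(\phi'^2+b^2\phi^2),\qquad W=\epsilon v+\frac{Q^2}{2r^4}.
\end{aligned}\tag{2}$$

At the horizon $r=r_+$ we have $f=0$ and the resonance condition $w=0$. At infinity $S\to1$, $w\to\omega$ and $\phi\to0$.

For $\epsilon=r_+=0$ the scalar equation describes a flat-space Q-ball [8], $\Delta\phi_0=\frac12v_\phi-\omega^2\phi_0$. Its linearization involves the radial operators

$$L_\ell=-\partial_r^2-\frac2r\partial_r+\frac{\Lambda}{r^2}+\tfrac12v_{\phi\phi}(\phi_0)-\omega^2,\qquad \Lambda=\ell(\ell+1).$$

We call a positive, decreasing Q-ball *nondegenerate* if $L_0$ has exactly one negative eigenvalue and no kernel. It then depends smoothly on $\omega$, and we set

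$$\phi_c=\phi_0(0),\qquad \mathcal N(\omega)=\omega\int_0^\infty r^2\phi_0^2\,dr .$$

We place a BH of radius $r_+=\kappa\epsilon$ at its center, with $\kappa>0$ fixed, so that horizon and hair have comparable masses. The picture of a small hairy BH as a Reissner–Nordström BH inside a soliton is familiar from anti-de Sitter space [9]. To leading order in $\epsilon$, resonance fixes $Q_H/r_+=\nu\equiv\omega/e$. The hair has charge $2\epsilon e\mathcal N$, so the hairiness parameter of [1] is

$$h\equiv1-\frac{Q_H}{Q(\infty)}\;\longrightarrow\;\left(1+\frac{\kappa\omega}{2e^2\mathcal N}\right)^{-1}.\tag{3}$$

For small $\kappa$, the hair carries almost all of the charge and of the mass.

**A toy model.** This section is heuristic and is not used in the proofs. In [5] splitting was attributed to electric repulsion overcoming gravity. However, resonance ties the BH's charge to its mass, so the two forces are not independent.

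Treat the BH as a test particle of mass $r_+(1+\nu^2)/2$ and charge $\nu r_+$. At the center of the Q-ball, the Laplacian of the gravitational potential is $\epsilon(4\omega^2\phi_c^2-2v)$, pressure included. That of the electric potential is $-2\epsilon e\omega\phi_c^2$. The Laplacian of the particle's potential energy is therefore

$$\epsilon r_+\left[(1+\nu^2)(2\omega^2\phi_c^2-v)-2\omega^2\phi_c^2\right]=\frac{\epsilon r_+}{e^2}\,\mathcal D,$$

where

$$\mathcal D\equiv2\omega^4\phi_c^2-(e^2+\omega^2)\,v(\phi_c).\tag{4}$$

The electric repulsion cancels against part of the attraction. What pushes the BH out is the *potential energy* of the scalar at the center. If the core lies close to a zero of $v$, the force is restoring.

The BH can also exchange charge with its hair. The relevant quantity is the slope of the total charge with $\omega$ at fixed $r_+$, which is $\epsilon\,\mathcal C/e$, where

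$$\mathcal C\equiv\kappa+2e^2\,\frac{d\mathcal N}{d\omega}.\tag{5}$$

Without a horizon, $\mathcal C<0$ is the usual stability condition for Q-balls [10].

**Linear dynamics of BHsRH.** We use the canonical energy $\mathcal E$ of Hollands and Wald [11–13]. It is a conserved, gauge-invariant quadratic form on perturbations that leave the horizon area, total charge and linear momentum unchanged. Since these three quantities are conserved at linear order, every growing mode belongs to this class.

As in [11], a BH is *linearly stable* if $\mathcal E>0$ on all such perturbations that are not pure gauge. Then $\mathcal E$ is a conserved norm, and no mode can grow exponentially. The BH is *energetically unstable* if $\mathcal E$ takes negative values.

> **Theorem.** Let $\phi_0$ be a nondegenerate Q-ball with $0<\omega<\min(1,e)$, and fix $\kappa>0$. For all sufficiently small $\epsilon>0$, Eqs. (2) have an asymptotically flat BH solution with a regular, non-extremal horizon at $r_+=\kappa\epsilon$ and nodeless hair $\phi(r)=\phi_0(r-r_+)+O(\epsilon)$. Modulo gauge, its canonical energy has the following signs.
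>
> | Sector | Positive definite | Takes negative values |
> |---|---|---|
> | $\ell\ge2$ | always | never |
> | $\ell=1$ (splitting) | if $\mathcal D>0$ | if $\mathcal D<0$ |
> | $\ell=0$ (absorption) | if $\mathcal C<0$ | if $\mathcal C>0$ |
>
> In particular, the BH is linearly stable if $\mathcal D>0$ and $\mathcal C<0$.

The solutions are constructed in Appendix A. In Appendix B we split $\mathcal E$ into a positive kinetic part and a potential part, following [13]. We then evaluate the potential part using Geroch's formula for the Hawking mass along inverse mean curvature flow [14]. Hawking-mass monotonicity has been applied before to perturbations of Schwarzschild [15]. Here it makes the purely gravitational terms non-negative in all multipoles at once.

Appendix C treats $\ell\ge2$ and $\ell=0$. The dipole, in Appendix D, is the delicate case. Displacing the hair costs no energy at leading order, and at the next order the self-gravity and Coulomb energy of the hair are as large as its interaction with the BH. We show that these self-energy terms cancel, leaving exactly (4).

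**Thin-wall hair.** It remains to show that the two stability conditions can hold together. Consider

$$v=\phi^2(1-\phi^n)^2,\qquad n=2,4,6,\dots\tag{6}$$

where $n=2$ is the potential of [5]. There is a nondegenerate Q-ball for every $0<\omega<1$. In the thin-wall limit $\omega\to0$, Appendix E gives

$$\frac{\mathcal D}{\omega^4}\to2-\frac{e^2}{n^2},\qquad \frac{\omega}{\mathcal N}\frac{d\mathcal N}{d\omega}\to-5 .\tag{7}$$

When $d\mathcal N/d\omega<0$, Eqs. (3) and (5) show that $\mathcal C<0$ is equivalent to $h>h_c\equiv(1-d\ln\mathcal N/d\ln\omega)^{-1}$. The Theorem therefore has the following consequence.

> **Corollary.** Take the potential (6) with $e^2\ne2n^2$. Fix a sufficiently small $\omega$ and a limiting hairiness $h\in(0,1)$, $h\neq h_c$, and then take $\epsilon$ sufficiently small. The BHRH is linearly stable if and only if
> $$e^2<2n^2\qquad\text{and}\qquad h>h_c .$$
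> Moreover, $h_c\to1/6$ as $\omega\to0$.

In the model of [5], the first condition reads $q<\sqrt{32\pi}\approx10.03$. Below this coupling, it is the very hairy BHs that are stable. For any larger coupling, a large enough $n$ again gives stable BHsRH.

Even for $n=2$, splitting can be avoided at every coupling. There is a frequency $\omega_*$ with $\phi_c=1$ (Appendix E), at which $v(\phi_c)=0$ and $\mathcal D=2\omega_*^4>0$. For $e\ge1$, which includes the value $q=12$ of [5], the solutions with $\omega$ near $\omega_*$ are thus stable against all non-spherical perturbations. Their spherical stability depends on the sign of $d\mathcal N/d\omega$ at $\omega_*$, which we have not determined.

**Remarks and generality.** A large amount of resonant hair does not force a BH to split. At small amplitude, the sign of $\mathcal D$ is independent of the mass ratio, and increasing the share of hair helps against absorption.

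This does not conflict with the evolutions in [5,7]. Those have isotropic horizon radii $0.2$–$0.3$, hence areal radii of order $1/\mu$, whereas our horizons are much smaller than $1/\mu$. For the sextic potential they also use a coupling above the thin-wall threshold. Evolutions with smaller horizons and $q<10$ would be a natural test.

The result has three limitations. We give no explicit bound on how small $\epsilon$ must be. Stability is established at the linear level, and instability in the sense of negative canonical energy, without a growth rate. Finally, the method relies on a static, spherical background and says nothing about synchronized hair.

## Appendix A - Construction of the solutions

Put $x=r-r_+$ and $d=r_+(1-\nu^2)$, and regard $\phi_0$ as a function of $x$. Note that $x+d$ is comparable to $r$. Constants may depend on $v,e,\omega,\kappa$, but not on $\epsilon$.

Fix $0<\alpha<\sqrt{1-\omega^2}$. Let $\mathcal X$ be the Banach space of functions in $C^1[0,\infty)\cap C^2[1,\infty)$ which, together with these derivatives, are $O(e^{-\alpha x})$.

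*Metric and gauge field.* The function $F\equiv rSf$ obeys $F'=S(1-2r^2W)$. Given $\phi$ in a bounded subset of $\mathcal X$ and a bounded continuous $b$, define

$$S=e^{-\int_r^\infty2rK},\qquad Q=Q_H+2\epsilon e\int_{r_+}^r r^2b\phi^2,\qquad F=\int_{r_+}^rS(1-2r^2W),\qquad w=e\int_{r_+}^r\frac{SQ}{r^2},$$

with $Q_H$ fixed by $w(\infty)=\omega$. Since $Q-Q_H=O(\epsilon\min(r^3,1))$, we get $Q_H/r_+=\nu+O(\epsilon)$ and

$$F'=1-\nu^2r_+^2/r^2+O(\epsilon)>0 .$$

Up to factors $1+O(\epsilon)$, uniformly in $x\geq0$,

$$S=1,\qquad P=x(x+d),\qquad w=\frac{\omega x}{r},\qquad \frac{rw}{F}=\frac{\omega r}{x+d}.\tag{A1}$$

The correction factors depend smoothly on $(\phi,b)$, with derivatives $O(\epsilon)$. Hence $b\mapsto rw/F$ is a contraction, and its fixed point solves all of (2) except the scalar equation. In particular, $G=\omega^2+O(\epsilon/r)+O(\epsilon)$.

*Scalar field.* Let $\Theta=r^2S(\frac12v_\phi-G\phi)$. We write the remaining equation as $\mathcal F_\epsilon(\phi)=0$, where

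$$\mathcal F_\epsilon(\phi)=\Big(\phi'-P^{-1}\!\int_0^x\Theta\ \text{ on }[0,1];\quad \phi''+P^{-1}(P'\phi'-\Theta)\ \text{ on }[1,\infty)\Big).$$

We use the sup norm for the first component and the sup norm with weight $e^{\alpha x}$ for the second. Let $\mathcal F_0$ be the flat-space map, with $P=x^2$.

On bounded sets, $\mathcal F_\epsilon-\mathcal F_0$ and its derivative in $\phi$ are $O(\epsilon)$. On $[1,\infty)$ this follows directly from the estimates above. On $[0,1]$, $\Theta$ differs from its flat value by $O(\epsilon r)$, which contributes $O(\epsilon xr)/P=O(\epsilon)$. Replacing $x^2$ by $P$ contributes $O(x^3)\,|P^{-1}-x^{-2}|=O(\epsilon)$.

The derivative of $\mathcal F_0$ at $\phi_0$ is invertible. Indeed, each component can be solved with one free constant. Matching value and slope at $x=1$ is then a $2\times2$ linear system. Its determinant is the Wronskian of the regular and the decaying solutions of $L_0u=0$, which is nonzero by nondegeneracy.

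The contraction principle now gives a solution with $\|\phi-\phi_0\|_{\mathcal X}=O(\epsilon)$. Bootstrapping the integral equations shows that it is smooth at the horizon. It is positive on compact sets by closeness to $\phi_0$, and at large $x$ by the maximum principle.

*Derivative bounds.* From (2), $m$ and $Q$ are $O(\epsilon)$, and

$$f'=\frac{2m}{r^2}-2r(fK+W),\qquad fb'=\frac{eQ}{r^2}-b(f'+2rfK),\qquad G'=\frac{2ebQ}{r^2}-4rKG-b^2f'\tag{A2}$$

are all $O(\epsilon/r^2)$. For $x\le1$ we have $\phi'=P^{-1}\int_0^x\Theta=O(r)$ and

$$P^2\phi''=\Theta P-P'\int_0^x\Theta .$$

The right side vanishes at $x=0$. Its derivative is $\Theta'P-P''\int_0^x\Theta=O(xr^2)$, because $\Theta'=O(r)$ and $P''=O(1)$. Thus $\phi''=O(e^{-\alpha x})$ uniformly, down to the horizon.

## Appendix B - The canonical energy

We use static slices ending on the bifurcation surface $\mathcal B$. Perturbations are smooth, satisfy the linearized constraints, and preserve the area, charge and linear momentum. As in [11,13], $\mathcal B$ is located by requiring its perturbed null expansions to vanish. Perturbations of the metric and vector potential are $o(r^{-3/2})$, each derivative or conjugate momentum decays one power faster, and the scalar data have finite energy.

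In the gauge where $\psi$ is real, the background is a critical point of the Hamiltonian

$$\mathcal H=M-\tfrac14T_HA_H-\frac\omega eQ(\infty)+\text{constraints}.$$

The constraints are weighted by the background multipliers $N$ and $w/e$, both of which vanish on $\mathcal B$. The canonical energy $\mathcal E$ is the second-order part of $\mathcal H$. It generates the linearized evolution and is conserved. Because the background is critical, $\mathcal E$ can be computed along any family of data with the given tangent.

The background is invariant under time reflection combined with $\psi\to\psi^*$. Hence $\mathcal E=\mathcal K+\mathcal U$, where $\mathcal K$ depends on the odd data and $\mathcal U$ on the even data.

### B1. Kinetic energy

Write $\psi=\phi e^{i\theta}$. The odd data are the extrinsic curvature $k_{ij}$, the normal derivative $\varpi$ of $\phi$, and $B_i=\partial_i\theta+eA_i$. They vanish in the background, so

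$$\mathcal K=\frac1{16\pi}\int N\left[k_{ij}k^{ij}-k^2+F_{ij}F^{ij}+4\epsilon\left(\varpi^2+\phi^2B_iB^i\right)\right]dV .$$

Displacing the slice normally by $\tau$ changes the trace $k$ by $(-\Delta+\Delta N/N)\tau$. For decaying $\tau$ with $\tau|_{\mathcal B}=0$, the quadratic form of this operator is $\int N^2|\nabla(\tau/N)|^2\,dV>0$. We can therefore solve for $\tau$ so that $k=0$.

This leaves the even data unchanged. It also leaves $\mathcal K$ unchanged, since the only possible boundary term is proportional to the time derivative of the area element of $\mathcal B$, and $N=0$ there. Hence $\mathcal K\ge0$, with equality only for pure gauge.

### B2. Potential energy

We first bring the spatial metric, at linear order, to the form

$$\frac{dr^2}{f(r,\theta^A)}+r^2\sigma_{AB}(r,\theta^A)\,d\theta^Ad\theta^B,\tag{B1}$$

where $\sigma$ has the area form of the unit sphere. This requires the mean curvature $H$ of the spheres to obey $H/\sqrt f=2/r$.

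For $\ell=0$, use the areal radius. For a harmonic $Y$ with $\ell\ge1$, the radial diffeomorphism $\zeta(r)Y\partial_r$ changes $\ln(H/\sqrt f)$ by

$$\left[\zeta'+\left(\frac{\Lambda}{2f}-1\right)\frac\zeta r\right]Y .$$

The perturbation to be removed is bounded at $\mathcal B$, since $\delta H=0$ there. The resulting ordinary differential equation has a solution with $\zeta=O(x)$, which is bounded at infinity. A tangential diffeomorphism, integrated inwards from infinity, then removes the $rA$ components. The perturbation of the area form is now independent of $r$, and vanishes by the decay conditions.

Parametrize the even matter data by $\phi$, by the normal derivative $D_\perp\psi=-i\sqrt f\chi$, and by the electric field $E_\perp=Q/r^2$, $E^A=\sqrt fX^A/r^2$. In the background, $\chi=b\phi$. Gauss's law reads

$$Q'+\nabla_AX^A=2\epsilon e\,r^2\chi\phi .$$

The energy density is $(fK+W)/4\pi$, where now

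$$K=\epsilon(\phi'^2+\chi^2)+\frac{|X|^2}{2r^2},\qquad W=\epsilon\left(v+\frac{|\nabla\phi|^2}{r^2}\right)+\frac{Q^2}{2r^4}.$$

Angular derivatives and norms here refer to $\sigma$. Let $\mathcal G_\sigma$ be its Gauss curvature, and $\mathring A$ the trace-free second fundamental form of the spheres. For (B1), the Hamiltonian constraint is

$$(rf)'=\mathcal G_\sigma-f^{1/2}\Delta_\sigma f^{-1/2}-2r^2(fK+W)-\tfrac12r^2|\mathring A|^2 .\tag{B2}$$

Average this over the spheres, denoting the average by a bar. By Gauss–Bonnet, the Hawking mass $m=r(1-\bar f)/2$ obeys Geroch's formula,

$$m'=r^2\,\overline{fK+W}+\tfrac18\overline{|\nabla\ln f|^2}+\tfrac14r^2\overline{|\mathring A|^2}\equiv\mathcal M ,$$

and it tends to $M$ at infinity. Up to terms that are linear in $f$ and $Q$,

$$\mathcal H=\int\left(S\mathcal M-2\epsilon\,w\,r^2\,\overline{\chi\phi}\right)dr ,\tag{B3}$$

with $S$ and $w$ held at their background values. The multiplier $Sr^2$ may be used in place of $N$ times the perturbed volume element, because the linearized constraint holds.

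For one harmonic, normalized by $\overline{Y^2}=1$, set

$$\delta\phi=uY,\qquad\delta\chi=(y+bu)Y,\qquad\delta Q=\epsilon zY,\qquad X_A=\epsilon\eta\nabla_AY,\qquad\delta f=\epsilon fgY .$$

Expanding (B3) to second order gives $\mathcal U=\epsilon\,\mathcal U_1+\epsilon^2\,\mathcal U_2+\mathcal U_+$, where

$$\mathcal U_1=\int\left[P(u'^2+y^2)+S\Lambda u^2+Sr^2\left(\tfrac12v_{\phi\phi}-G\right)u^2\right]dr,\tag{B4}$$

$$\mathcal U_2=\int S\left[2r^2fgJ+\frac{z^2}{2r^2}+\frac\Lambda2f\eta^2+\frac\Lambda8g^2\right]dr,\qquad J=\phi'u'+b\phi(y+bu).\tag{B5}$$

The remainder $\mathcal U_+\ge0$ contains $|\mathring A|^2$ and the divergence-free part of $X^A$. It vanishes only when both do, and it accounts for the whole axial sector.

The linearized Gauss law is

$$z'-\Lambda\eta=2e\,r^2\phi\,(y+2bu).\tag{B6}$$

For $\ell\le1$ there is no trace-free perturbation of $\sigma$, and (B2) gives

$$(Fg)'+\frac\Lambda2Sg=-S\Sigma,\qquad\Sigma=2r^2(2fJ+v_\phi u)+\frac{2Qz}{r^2},\tag{B7}$$

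with $g$ bounded at the horizon. No expansion in $\epsilon$ has been made in (B4)–(B7).

## Appendix C - Higher multipoles and the monopole

Define

$$\|(u,y)\|^2=\int\left[P(u'^2+y^2)+(1+x^2)u^2\right]dx,\qquad\langle u_1,u_2\rangle=\int x^2u_1u_2\,dx ,$$

and let $\|\cdot\|_2$ be the norm of $L^2(dx)$. By Appendix A, for fixed $\ell$,

$$\mathcal U_1=\langle u,L_\ell u\rangle+d\int xu'^2dx+\int Py^2dx+O(\epsilon)\|(u,y)\|^2 ,\tag{C1}$$

$$\|r^2fJ\|_2\le C\|(u,y)\| .\tag{C2}$$

The essential spectrum of $L_\ell$ begins at $1-\omega^2>0$. The function $\phi_0'$ is a nodeless zero mode of $L_1$, so it is the ground state. Thus $L_2$ is strictly positive, and so is $L_1$ on the complement of $\phi_0'$. Together with Hardy's inequality, $\int u^2\le4\int x^2u'^2$, this gives, for some $c_1>0$ and all small $\epsilon$,

$$\mathcal U_1\ge c_1\|(u,y)\|^2\qquad\text{if }\ell\ge2,\ \text{ or if }\ell=1\text{ and }\langle u,\phi_0'\rangle=0.\tag{C3}$$

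The bound is uniform in $\ell$, since $\mathcal U_1$ increases with $\Lambda$. For $\ell\ge1$, (C2) also gives

$$\mathcal U_2\ge c_1\left(\|z/r\|_2^2+\|\sqrt f\eta\|_2^2+\|g\|_2^2\right)-C\|(u,y)\|^2 .\tag{C4}$$

### C1. The case $\ell\ge2$

By (C3) and (C4), $\mathcal U\ge0$ for small $\epsilon$, uniformly in $\ell$. Equality forces $u,y,z,\eta,g$, $X^A$ and $\mathring A$ to vanish. Then $\sigma$ is independent of $r$ and equals its round asymptotic value, so the perturbation is trivial.

### C2. The case $\ell=0$

Since $z(\infty)=0$, the constraints are solved by

$$z=-2e\int_r^\infty r^2\phi\,(y+2bu)\,dr,\qquad g=-4r\phi'u-\frac{2bz}{er}.$$

The second formula follows by differentiating $Fg=-4P\phi'u-2wz/e$ and using (2) and (B6).

Let $\tilde y=\sqrt P\,y/x$ and $z_0=-2e\langle\phi_0,\tilde y+2\omega u\rangle$. By (A1), $|r^2/\sqrt P-x|\le C\epsilon(x+\sqrt{r/x})$. The Cauchy–Schwarz inequality then gives

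$$|z-z_0|\le C\left[\min(x^{3/2},1)+\epsilon\sqrt{1+|\ln x|}\right]\|(u,y)\| .$$

The measure $\epsilon\,dr/r^2$ has total mass $1/\kappa$ and concentrates at $x=O(\epsilon)$. Therefore

$$\epsilon\int\frac{Sz^2}{2r^2}\,dr=\frac{z_0^2}{2\kappa}+o(1)\|(u,y)\|^2 .$$

In particular $\|g\|_2\le C\epsilon^{-1/2}\|(u,y)\|$, so by (C2) the term $gJ$ contributes only $O(\sqrt\epsilon)\|(u,y)\|^2$ to $\mathcal U/\epsilon$. We obtain

$$\frac{\mathcal U}\epsilon=\langle u,L_0u\rangle+\langle\tilde y,\tilde y\rangle+\frac{2e^2}\kappa\langle\phi_0,\tilde y+2\omega u\rangle^2+d\int xu'^2dx+o(1)\|(u,y)\|^2 .\tag{C5}$$

Let $I=\langle\phi_0,\phi_0\rangle$. Minimizing the first three terms over $\tilde y$ leaves

$$\langle u,L_0u\rangle+\Gamma\langle\phi_0,u\rangle^2,\qquad\Gamma=\frac{4\omega^2}{I+\kappa/2e^2}.$$

As $\Gamma$ grows from zero, the single negative eigenvalue of this form can cross zero only when $1+\Gamma\langle\phi_0,L_0^{-1}\phi_0\rangle=0$, and it then crosses transversally. The form is thus strictly positive when this number is negative, and indefinite when it is positive. Since $L_0\partial_\omega\phi_0=2\omega\phi_0$,

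$$1+\Gamma\langle\phi_0,L_0^{-1}\phi_0\rangle=1+\frac{\omega\,dI/d\omega}{I+\kappa/2e^2}=\frac{\mathcal C}{\kappa+2e^2I}.$$

If $\mathcal C<0$, the explicit terms in (C5) control $\|(u,y)\|^2$, so $\mathcal U>0$ for small $\epsilon$. If $\mathcal C>0$, choose by density a negative direction $(u,\tilde y)$ that is smooth and compactly supported in $x>0$. It gives $\mathcal U<0$ for small $\epsilon$.

## Appendix D - The dipole

We use the following flat-space quantities:

$$a=\phi_0'^2,\qquad c=\omega^2\phi_0^2,\qquad T=a+c,\qquad\rho=T+v,\qquad p=T-v,$$

$$m_0=\int_0^rr^2\rho\,dr,\qquad Q_0=2e\omega\int_0^rr^2\phi_0^2\,dr,\qquad E=Q_0/r^2 .$$

The Q-ball equation is equivalent to $p'=-4a/r$. At fixed $x>0$, as $\epsilon\to0$,

$$\frac m\epsilon\to\hat m=\frac\kappa2(1+\nu^2)+m_0,\qquad\frac Q\epsilon\to\hat Q=\kappa\nu+Q_0,\qquad\frac K\epsilon\to T .$$

### D1. Energy of a displacement

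Divide the scalar equation in (2) by $r^2S$ and differentiate. This shows that the bilinear form of $\mathcal U_1$, evaluated on $(\phi',0)$ and any $(u,y)$, equals $\int\mathcal R\,u\,dr$, where

$$\mathcal R=S\Big\{r^2f'\phi''+\left[2(1-f)+(r^2f')'+2r^2(rfK)'\right]\phi'+r^2G'\phi\Big\}.$$

We have $(r^2f')'=-2rm''$, and the bounds of Appendix A give

$$|\mathcal R|\le C\epsilon\,e^{-\alpha x}.\tag{D1}$$

Dominated convergence, (A2) and one integration by parts then yield

$$\frac{\mathcal U_1[\phi',0]}\epsilon\to\mathcal I_1=\int_0^\infty\left\{\Big[\frac{4\hat m}r-rm_0''+2r^2(rT)'\Big]a+\Big[\frac{e\hat Q}\omega-\hat m+r^3(\rho-2T)\Big]c'\right\}dr .\tag{D2}$$

At $\epsilon=0$, with $u=\phi_0'$ and $y=0$, we have $J=T'/2$. The constraints become

$$z'-2\eta=2e\omega r^2(\phi_0^2)',\qquad(rg)'+g=-2r^2\rho' .\tag{D3}$$

The homogeneous solution $g\propto r^{-2}$ is not square integrable, so the only admissible solution of the second equation is

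$$g_0=6m_0/r^2-2r\rho .$$

The first equation is solved by $(z,\eta)=(r^2E',E)$. This pair minimizes $\int(z^2/2r^2+\eta^2)$: any other finite-energy solution differs from it by some $(\delta z,\delta z'/2)$, and the cross term is $\int(E\,\delta z)'=0$. The minimum is

$$\int\left(\tfrac12r^2E'^2+E^2\right)dr=\int\frac{Q_0'^2}{2r^2}\,dr .$$

The least value of the limiting form $\mathcal U_2$ is therefore

$$\mathcal I_2=\int_0^\infty\left(\frac{Q_0'^2}{2r^2}+r^2g_0T'+\frac{g_0^2}4\right)dr .$$

We claim that

$$\mathcal I_1+\mathcal I_2=\frac{\kappa\,\mathcal D}{2e^2}.\tag{D4}$$

*Terms containing $\kappa$.* Since $\int4a/r=p(0)=c(0)-v(\phi_c)$, these sum to

$$\frac\kappa2(1+\nu^2)\left[2c(0)-v(\phi_c)\right]-\kappa\,c(0)=\frac{\kappa\,\mathcal D}{2e^2}.$$

*Coulomb terms.* We have $\int eQ_0c'/\omega=-\int Q_0'^2/2r^2$, which cancels the first term of $\mathcal I_2$.

*Self-gravity terms.* Write $g_0^2/4=r^2\rho^2-(3m_0^2/r^3)'$ and drop the total derivative. The terms proportional to the undifferentiated $m_0$ are $m_0(6T-p-c)'$, which integrate by parts to $r^2\rho(p+c-6T)$. Using $m_0''=2r\rho+r^2\rho'$, the remaining integrand is

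$$r^2\left[\rho(\rho+p+c-6T-2a)+2Ta\right]+r^3\left[(2T'-\rho')a+(\rho-2T)c'-2\rho T'\right].$$

Substitute $\rho=2T-p$, $c=T-a$ and $p'=-4a/r$, and put $Z=p(T+a)-2T^2$. The first bracket becomes $3Z-4Ta$ and the second becomes $Z'+4Ta/r$. The integrand is $(r^3Z)'$, whose integral vanishes. This proves (D4).

### D2. Positivity for $\mathcal D>0$

Suppose that, along a sequence $\epsilon\to0$, there are nonzero data with $\mathcal U\le0$. Write $u=\xi\phi'+u_\perp$, with $\xi$ constant and $\langle u_\perp,\phi_0'\rangle=0$. By (D1) and (C3),

$$\mathcal U_1\ge\xi^2\,\mathcal U_1[\phi',0]+\tfrac12c_1\|(u_\perp,y)\|^2-C\epsilon^2\xi^2 .\tag{D5}$$

Combining this with (C4) and $\mathcal U_1[\phi',0]=O(\epsilon)$ gives

$$\|(u_\perp,y)\|^2+\epsilon\left(\|z/r\|_2^2+\|\sqrt f\eta\|_2^2+\|g\|_2^2\right)\le C\epsilon\,\xi^2 .$$

Thus $\xi\neq0$, and we normalize $\xi=1$. Then $(u_\perp,y)\to0$, and by (C2) $r^2fJ\to r^2T'/2$ strongly in $L^2$.

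Along a subsequence, $z/r$, $\sqrt f\eta$ and $g$ converge weakly in $L^2$. Their limits satisfy (D3) in the sense of distributions on $x>0$, so the limit of $g$ is $g_0$. Weak lower semicontinuity gives $\liminf\mathcal U_2\ge\mathcal I_2$. With (D2), (D4) and (D5),

$$0\ge\liminf\frac{\mathcal U}{\epsilon^2}\ge\frac{\kappa\,\mathcal D}{2e^2}>0,$$

which is a contradiction.

### D3. Negative energy for $\mathcal D<0$

Take $u=\phi'$, $y=0$ and $z=x^2E'(x)$. Define $\eta$ by (B6), and let $g$ be the solution of (B7) that is regular at the horizon. These data are smooth and have the required decay, and $\eta\to E$ in $L^2$.

The difference $\delta=g-g_0(x)$ satisfies

$$(F\delta)'+S\delta=s,\qquad s=-S\Sigma-(Fg_0)'-Sg_0 .$$

By (D3) and dominated convergence, $s\to0$ in $L^2$. Multiplying by $\delta$ and integrating gives

$$\int\left(S+\tfrac12F'\right)\delta^2\,dr\le\int s\,\delta\,dr .$$

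Since $F'>0$, it follows that $g\to g_0$ in $L^2$. Hence $\mathcal U/\epsilon^2\to\kappa\mathcal D/2e^2<0$. This completes the proof of the Theorem. ∎

## Appendix E - The thin-wall limit

For the potential (6), the Q-ball equation is

$$-\Delta\phi_0=-(n+1)\phi_0^{2n+1}+(n+2)\phi_0^{n+1}-(1-\omega^2)\phi_0 .$$

After an $\omega$-independent rescaling, this is the double-power equation studied by Lewin and Rota Nodari [16], with $\omega=0$ as the threshold of existence. Their Theorems 2–4 give the following.

1. For each $0<\omega<1$ there is a unique positive decaying solution, up to translations. It is radial and decreasing, and $L_0$ has no kernel. It lies below the largest zero $\beta$ of $\frac12v_\phi-\omega^2\phi$.
2. As $\omega\to0$, $I\sim C\omega^{-6}$ and $dI/d\omega\sim-6C\omega^{-7}$. The profile converges uniformly to a one-dimensional wall joining $1$ to $0$, centered at a radius $R$ with $\omega^2R\to\text{const}>0$.
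3. For $n=2$, $\phi_c\to0$ as $\omega\to1$.

By uniqueness, $\phi_0$ is a rescaling of the minimizer of $\int|\nabla\phi|^2$ under a single constraint [17]. So $L_0$ has at most one negative eigenvalue. It has exactly one, because $\langle\phi_0',L_0\phi_0'\rangle<\langle\phi_0',L_1\phi_0'\rangle=0$. The Q-ball is therefore nondegenerate. Since $\mathcal N=\omega I$, item 2 gives the second limit in (7).

The zero $\beta$ satisfies $(\beta^n-1)\left[(n+1)\beta^n-1\right]=\omega^2$. Hence

$$\beta^n-1=\frac{\omega^2}n+O(\omega^4).$$

The slope of $\frac12v_\phi-\omega^2\phi$ at $\beta$ tends to $n^2\ge4$. By item 2, $\phi_0$ is uniformly close to $\beta$ on $r\le R/2$. For small $\omega$ we therefore have $\Delta(\beta-\phi_0)\ge\beta-\phi_0>0$ there, which implies

$$\beta-\phi_0(r)\ge(\beta-\phi_c)\,\frac{\sinh r}{r}.$$

Setting $r=R/2$ shows that $\beta-\phi_c$ is exponentially small in $\omega^{-2}$. Thus $\phi_c\to1$ and $v(\phi_c)=\omega^4/n^2+o(\omega^4)$. Substituting in (4) gives the first limit in (7).

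The same estimate shows that $\phi_c>1$ for small $\omega$. For $n=2$, item 3 and continuity then give a frequency $\omega_*\in(0,1)$ with $\phi_c=1$. ∎
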